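\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{repeatone}{Theorem \ref{main1}}
\newtheorem*{repeattwo}{Theorem \ref{main2}}

\begin{document}

\title{Large prime factors and nonzero digits of almost all partition numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
In 2012, Cilleruelo and Luca proved that the partition number $p(n)$ has a prime factor larger than $\log\log n$ for almost all $n$. We raise this bound to $(\log n)^{2-o(1)}$. We also show that, in any fixed base, $p(n)$ has at least $(\log n)^{2-o(1)}$ nonzero digits for almost all $n$, which doubles the exponent in a theorem of Luca.

\section{Introduction}

A partition of $n$ is a nonincreasing sequence of positive integers with sum $n$, and $p(n)$ denotes the number of such sequences. Thus $p(5)=7$, the seven partitions being
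\[
5,\quad 4+1,\quad 3+2,\quad 3+1+1,\quad 2+2+1,\quad 2+1+1+1,\quad 1+1+1+1+1.
\]
The size of $p(n)$ is known very precisely. The first term of Rademacher's series \cite{Rad1} gives
\begin{equation}\label{eq:rad}
p(n)=\frac{2\pi}{(24n-1)^{3/4}}\,I_{3/2}\!\left(\frac{\pi\sqrt{24n-1}}{6}\right)\left(1+O\bigl(e^{-\sqrt n}\bigr)\right),
\end{equation}
where $I_\nu$ is the modified Bessel function. Much less is known about the factorization of $p(n)$. For example,
\[
p(39)=31185=3^4\cdot5\cdot7\cdot11,\qquad p(50)=204226=2\cdot11\cdot9283,
\]
and one would like to show that values of the first kind, with only small prime factors, are rare.

Let $P(m)$ be the largest prime factor of $m$. We say that a statement holds for \emph{almost all} $n$ if the exceptions have natural density zero. In \cite{SW}, Schinzel and Wirsing showed that $p(1)p(2)\cdots p(N)$ has $\gg\log N$ distinct prime factors. For individual values, the best bound we know of in the literature is the following, from \cite{CL}.

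\begin{theorem}[Cilleruelo--Luca]\label{thm:CL}
For almost all $n$ we have $P(p(n))>\log\log n$.
\end{theorem}

\noindent The digits of $p(n)$ were studied in \cite{Luca}.

\begin{theorem}[Luca]\label{thm:Luca}
Let $b\ge2$. For almost all $n$, the sum of the digits of $p(n)$ in base $b$ is at least $\log n/(7\log\log n)$.
\end{theorem}

\noindent In \cite{CLRZ}, Cilleruelo, Luca, Ru\'e and Zumalac\'arregui obtained lower bounds of order $\log n$ for the digit sums of a wide class of combinatorial sequences.

We improve both theorems. Our first result holds in very short intervals and is uniform in the group $\Gamma$.

\begin{theorem}\label{main1}
Let $X$ be sufficiently large, and let $I\subset[X,2X]$ be an interval of length $Y\ge(\log X)^3$. If $\Gamma$ is a multiplicative group of positive rationals of rank $r\ge1$, then
\[
\#\{n\in I: p(n)\in\Gamma\}\le 10^6\,r\,Y\left(\frac{\log\log X}{\log X}\right)^2.
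\]
\end{theorem}

\noindent Taking $\Gamma$ to be generated by the small primes, we get

\begin{corollary}\label{cor1}
Let $\varepsilon(n)$ be any function tending to $0$. Then, for almost all $n$,
\[
P(p(n))>\varepsilon(n)\,\frac{(\log n)^2}{\log\log n}.
\]
\end{corollary}

For the second result, let $V_b(m)$ be the number of pairs of adjacent unequal digits of $m$ in base $b$. Each such pair contains a nonzero digit, so $m$ has at least $V_b(m)/2$ nonzero digits.

\begin{theorem}\label{main2}
For each $b\ge2$ there is a constant $c>0$ such that, for sufficiently large $X$ and all $Y\ge\log X$,
\[
\#\{n\in[X,2X]: V_b(p(n))\le Y\}\le 32X\exp\left(-\frac{c(\log X)^2}{Y}\right).
\]
\end{theorem}

\begin{corollary}\label{cor2}
Let $b\ge2$, and let $\varepsilon(n)$ be any function tending to $0$. Then, for almost all $n$, the number $p(n)$ has more than $\varepsilon(n)(\log n)^2$ nonzero digits in base $b$.
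\end{corollary}

\noindent{\bf Note}: All four statements are proved for the class of admissible sequences defined in Section 2. It also contains the Fourier coefficients of the modular invariant $j$, and the integers $\lfloor\exp(n^\alpha)\rfloor$ for $0<\alpha<1$. Our bounds are still far from the expected truth. Computations \cite{OEIS} suggest that $P(p(n))>n$ for every $n>39$, and we do not prove that $P(p(n))$ tends to infinity.

The idea of testing a multiplicative relation among partition numbers against the asymptotic formula comes from \cite{SW} and is also used in \cite{CL}. The difficulty is that the exceptional $n$ form a set with no known structure. We use Siegel's lemma to find a relation on such a set which survives when its exponents are multiplied by a polynomial of low degree. A positivity argument then produces an integer polynomial with many roots close to $1$, and we rule this out by the method of Mignotte and Waldschmidt \cite{MW}. For the digits we look for a change of digit in each of a geometric sequence of blocks, in the spirit of Stewart \cite{Stewart}. The main step there is a bound for integer points near a curve. It uses high order differences, as in Huxley and Sargos \cite{HS}, but the order may be as large as a power of $n$.

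\section{Preliminaries}

We call a sequence of integers $a(n)$, positive for large $n$, \emph{admissible} if there are a number $0<\gamma<1/2$, a positive measure $\mu$ on a half-line $[t_0,\infty)$, and a real function $f$ on $(-t_0,\infty)$ such that:
\begin{enumerate}
\item[(A1)] For $u>-t_0$,
\[
f'(u)=\int\frac{d\mu(t)}{u+t}.
\]
\item[(A2)] For large $u$, we have $u^{\gamma-1}\le f'(u)\le u^{-\gamma}$.
\item[(A3)] For large $n$, we have $|\log a(n)-f(n)|\le\exp(-n^\gamma)$.
\end{enumerate}
Integrating (A1) gives
\begin{equation}\label{eq:diff}
f(x+h)-f(x)=\int\log\left(1+\frac{h}{x+t}\right)d\mu(t),
\end{equation}
and (A2) and (A3) give
\begin{equation}\label{eq:size}
n^\gamma\ll\log a(n)\ll n^{1-\gamma}.
\end{equation}

\begin{lemma}
The sequence $p(n)$ is admissible.
\end{lemma}

\begin{proof}
For $\nu>-1$ the zeros of the Bessel function $J_\nu$ are real, its positive zeros satisfy $z_{\nu,m}\sim\pi m$, and
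\[
\Phi_\nu(w):=w^{-\nu/2}I_\nu(2\sqrt w)=\Phi_\nu(0)\prod_{m=1}^\infty\left(1+\frac{4w}{z_{\nu,m}^2}\right)
\]
(see \cite[Chapter XV]{Watson}). Put $\kappa=\pi^2/6$. By \eqref{eq:rad}, condition (A3) holds with $\gamma=1/3$ and
\[
f(u)=\log\Phi_{3/2}\bigl(\kappa(u-1/24)\bigr)+\text{constant}.
\]
The product formula shows that
\[
f'(u)=\sum_{m=1}^\infty\frac1{u+t_m},\qquad t_m=\frac{z_{3/2,m}^2}{4\kappa}-\frac1{24}.
\]
This is (A1). Since $t_m\asymp m^2$, we have $f'(u)\asymp u^{-1/2}$, and (A2) follows.
\end{proof}

The same proof applies to the coefficients of $j$, which are equal to $2\pi n^{-1/2}I_1(4\pi\sqrt n)(1+O(e^{-\sqrt n}))$ by \cite{Rad2}. For $\lfloor\exp(n^\alpha)\rfloor$ one takes $f(u)=u^\alpha$, with $\mu$ a multiple of $t^{\alpha-1}dt$ on $[0,\infty)$.

From now on $a(n)$ is a fixed admissible sequence, $X$ is sufficiently large, and
\[
\Lambda=\log X,\qquad\lambda=\log\log X.
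\]
Constants, including the lower bound for $X$, may depend on the sequence and on the base $b$. We write $v_\ell$ for the $\ell$-adic valuation and $\|\cdot\|$ for the distance to the nearest integer.

We use Siegel's lemma \cite[Lemma 2.9.1]{BG} in the following form.

\begin{lemma}[Siegel]\label{siegel}
Consider at most $N/2$ homogeneous linear equations in $N$ unknowns, with integer coefficients of absolute value at most $B$, where $B\ge1$. They have a nonzero integer solution whose entries have absolute value at most $NB$.
\end{lemma}

The \emph{Mahler measure} of a polynomial $D(z)=a_0\prod_i(z-\alpha_i)$ is
\[
M(D)=|a_0|\prod_i\max(1,|\alpha_i|).
\]
It is multiplicative, it is at least $1$ for nonzero $D\in\mathbb Z[z]$, and it is at most the sum of the absolute values of the coefficients of $D$.

\section{The Method of Mignotte and Waldschmidt}

In \cite{MW}, Mignotte and Waldschmidt used an interpolation determinant to bound the distance from $1$ to an algebraic number of small height; see \cite{Amoroso} for a survey. We need a version of their bound which counts all the roots near $1$ of a possibly reducible polynomial, so we give the proof.

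For $D\in\mathbb Z[z]$ with $D(1)\ne0$, let
\[
G(D)=\sum_{|\alpha-1|\le X^{-1/2}}\log\frac1{|\alpha-1|},
\]
where $\alpha$ runs over the complex roots of $D$, with multiplicity.

\begin{lemma}\label{near1}
Suppose that $\deg D\le\Lambda^3$, $\log M(D)\le\Lambda^2$, and $1\le\beta\le\Lambda/(32\lambda)$. Then
\[
G(D)\le20\beta\log M(D)+\frac{8\lambda}{\beta}\deg D.
\]
\end{lemma}

\begin{proof}
Both sides are additive over factorizations in $\mathbb Z[z]$, and every factor of $D$ satisfies the hypotheses. So we may assume that $D$ is irreducible and that $G=G(D)$ is positive. Then $G\ge\Lambda/2$.

Write $D=a_0\prod_{i=1}^d(z-\alpha_i)$ and put
\[
\eta=\log M(D),\qquad m=\left\lceil\frac{\beta(\eta+\lambda)}{\lambda}\right\rceil,\qquad N=d+m.
\]
We have $m\le2\beta(\eta+\lambda)/\lambda\le\Lambda^3$, and so $\log N\le4\lambda$. Let $\Delta$ be the determinant with rows indexed by $0\le j<N$ and with the columns
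\[
\binom js\quad(0\le s<m),\qquad\alpha_i^{\,j}\quad(1\le i\le d).
\]
This is a confluent Vandermonde determinant, so
\[
|\Delta|=\prod_i|\alpha_i-1|^m\prod_{i<i'}|\alpha_i-\alpha_{i'}|.
\]
Therefore
\begin{equation}\label{eq:detlow}
|a_0|^{N-1}|\Delta|=|D(1)|^m\,|\operatorname{disc}D|^{1/2}\ge1.
\end{equation}

Suppose that $|\alpha_i-1|\le X^{-1/2}$. By subtracting multiples of the first $m$ columns, we can replace the entry $\alpha_i^{\,j}$ by $\sum_{s\ge m}\binom js(\alpha_i-1)^s$. Since $2N\le X^{1/4}$, the new entry has absolute value at most
\[
2\bigl(N|\alpha_i-1|\bigr)^m\le|\alpha_i-1|^{m/2}.
\]
In the other columns we use $\binom js\le N^s$ and $|\alpha_i|^j\le\max(1,|\alpha_i|)^{N-1}$. Hadamard's inequality and \eqref{eq:detlow} give
\[
1\le N^{N/2+m(m-1)/2}\,M(D)^{N-1}e^{-mG/2},
\]
so that $mG\le4\lambda(d+m^2)+2\eta(d+m)$. Hence
\[
G\le2\eta+4m\lambda+\frac{4d(\eta+\lambda)}m\le10\beta\eta+8\beta\lambda+\frac{4d\lambda}\beta.
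\]
The lemma follows because $8\beta\lambda\le\Lambda/4\le G/2$.
\end{proof}

\section{Proof of the Theorem on Prime Factors}

In this section we let
\[
T=\lfloor\Lambda\rfloor,\qquad L=\left\lfloor\frac{T\Lambda^2}{10^5\lambda^2}\right\rfloor.
\]
We call an integer vector $(c_0,\dots,c_{L-1})$ \emph{short} if
\[
0<\sum_h|c_h|\le e^{4T\lambda},
\]
and we attach to it the rational function
\[
R(u)=\sum_{h=0}^{L-1}\frac{c_h}{u+h}.
\]

\begin{lemma}\label{fewzeros}
If $(c_h)$ is short, then $R$ has fewer than $T$ complex zeros with $|u|\ge X/2$, counted with multiplicity.
\end{lemma}

\begin{proof}
Write
\[
C(z)=\sum_hc_hz^h=\sum_{j=k}^{L-1}b_j(1-z)^j=(1-z)^kD(z),
\]
where $b_k=D(1)\ne0$ and $D\in\mathbb Z[z]$. For $u>0$, the beta integral gives
\[
R(u)=\int_0^1C(z)z^{u-1}\,dz=\sum_{j=k}^{L-1}\frac{j!\,b_j}{u(u+1)\cdots(u+j)}.
\]
So we have the identity of rational functions
\[
g(u):=\frac{u(u+1)\cdots(u+k)}{k!\,b_k}\,R(u)=\sum_{i=0}^{L-1-k}\frac{b_{k+i}}{b_k}\prod_{s=1}^i\frac{k+s}{u+k+s}.
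\]
The function $g$ is holomorphic for $|u|\ge L$, and $g(\infty)=1$.

On the circle $|u|=X^{3/4}$, each factor $(k+s)/(u+k+s)$ has absolute value at most $\rho=2LX^{-3/4}$. Also
\[
\sum_i\frac{b_{k+i}}{b_k}w^i=\frac{D(1-w)}{D(1)}=\prod_\alpha\left(1-\frac w{1-\alpha}\right),
\]
where $\alpha$ runs over the roots of $D$. Hence, on this circle,
\[
|g(u)|\le\sum_i\left|\frac{b_{k+i}}{b_k}\right|\rho^i\le\prod_\alpha\left(1+\frac\rho{|1-\alpha|}\right).
\]
The roots with $|1-\alpha|>X^{-1/2}$ together contribute at most $\exp(L\rho X^{1/2})\le e$ to the product. Each of the other roots contributes at most $1/|1-\alpha|$. Thus $\log|g(u)|\le G(D)+1$.

Suppose that $R$, and therefore $g$, has at least $T$ zeros with $|u|\ge X/2$. Jensen's formula for $g(1/w)$ on the disc $|w|\le X^{-3/4}$ gives
\[
T\log(X^{1/4}/2)\le G(D)+1,
\]
so $G(D)\ge T\Lambda/5$. On the other hand, $\deg D<L$ and $\log M(D)=\log M(C)\le4T\lambda$. Lemma \ref{near1} with $\beta=\Lambda/(800\lambda)$ gives
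\[
G(D)\le\frac{T\Lambda}{10}+\frac{6400\,L\lambda^2}\Lambda\le0.164\,T\Lambda,
\]
which is a contradiction.
\end{proof}

The next lemma uses the classical sign argument from the theory of Pad\'e approximation to Stieltjes functions.

\begin{lemma}\label{nonzero}
Let $x\in[X,2X]$ be an integer. Suppose that $(c_h)$ is short and that $\sum_hc_hh^j=0$ for $0\le j<T$. Then
\[
\sum_hc_hh^j\log a(x+h)\ne0
\]
for some $0\le j<T$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_J$ be the real zeros of $R$ in $[X/2,\infty)$, with multiplicity. By Lemma \ref{fewzeros} we have $J<T$. Put
\[
A(u)=\prod_{i=1}^J\left(1-\frac u{u_i}\right),\qquad e_h=c_hA(-h).
\]
Since $A(-h)$ is a polynomial in $h$ of degree less than $T$, it is enough to show that $\sum_he_h\log a(x+h)\ne0$.

The quotient $(A(u)-A(-h))/(u+h)$ is also a polynomial in $h$ of degree less than $T$. So the hypothesis gives
\[
\sum_he_h=0,\qquad\sum_h\frac{e_h}{u+h}=A(u)R(u).
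\]
It follows that, for $w>0$,
\[
\sum_he_h\log\left(1+\frac hw\right)=-\int_w^\infty A(u)R(u)\,du,
\]
because the two sides have the same derivative and vanish at infinity. By \eqref{eq:diff},
\[
\sum_he_hf(x+h)=-\int\int_{x+t}^\infty A(u)R(u)\,du\,d\mu(t).
\]
Here $x+t\ge X/2$, and $AR$ has constant sign on $[X/2,\infty)$. Fix $t_1$ with $\mu([t_0,t_1])>0$. Since $x+t_1\le3X$, we get
\begin{equation}\label{eq:pos}
\Bigl|\sum_he_hf(x+h)\Bigr|\ge\mu([t_0,t_1])\int_{3X}^{4X}|A(u)R(u)|\,du.
\end{equation}

Write $R(u)=Q(u)/\prod_{h<L}(u+h)$. Then $Q$ is a nonzero integer polynomial of degree less than $L$, and every $u_i$ is a root of $Q$. The points of $[3X,4X]$ at distance at least $1$ from all the roots of $Q$ form a set of measure at least $X-2L\ge1$. At such a point $u$,
\[
|Q(u)|\ge1,\qquad\left|1-\frac u{u_i}\right|\ge\frac{|u_i-u|}{|u_i-u|+4X}\ge\frac1{5X}.
\]
So the integral in \eqref{eq:pos} is at least $(5X)^{-L-T}\ge\exp(-\Lambda^4)$.

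Finally, $|A(-h)|\le(1+2L/X)^T\le2$, and (A3) gives
\[
\Bigl|\sum_he_h\bigl(\log a(x+h)-f(x+h)\bigr)\Bigr|\le2\exp(4T\lambda-X^\gamma).
\]
For large $X$ this is smaller than the right side of \eqref{eq:pos}, and the lemma follows.
\end{proof}

\begin{lemma}\label{window}
Let $x\in[X,2X]$ be an integer, and let $H\subset\{0,\dots,L-1\}$. If the numbers $a(x+h)$, $h\in H$, generate a multiplicative group of rank at most $r$, then $|H|<2(r+1)T$.
\end{lemma}

\begin{proof}
Suppose that $|H|\ge2(r+1)T$. As $\ell$ runs over the primes, the vectors $\bigl(v_\ell(a(x+h))\bigr)_{h\in H}$ span a space of dimension at most $r$ over $\mathbb Q$. Choose a set $S$ of at most $r$ primes whose vectors span this space, and consider the equations
\begin{equation}\label{eq:system}
\sum_{h\in H}c_hh^j=0,\qquad\sum_{h\in H}c_hh^jv_\ell(a(x+h))=0\qquad(0\le j<T,\ \ell\in S).
\end{equation}
There are at most $(r+1)T$ of them, and by \eqref{eq:size} their coefficients are at most $L^{T-1}X$. Lemma \ref{siegel} gives a nonzero integer solution with
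\[
\sum_{h\in H}|c_h|\le L^{T+1}X\le\exp\bigl(3(T+1)\lambda+\Lambda\bigr)\le e^{4T\lambda}.
\]
Setting $c_h=0$ for $h\notin H$, we obtain a short vector. By the choice of $S$, the second equation in \eqref{eq:system} holds for every prime $\ell$. We multiply it by $\log\ell$ and sum over $\ell$ to get
\[
\sum_hc_hh^j\log a(x+h)=0\qquad(0\le j<T).
\]
This contradicts Lemma \ref{nonzero}.
\end{proof}

We can now prove the first theorem, for any admissible sequence.

\begin{repeatone}
Let $X$ be sufficiently large, and let $I\subset[X,2X]$ be an interval of length $Y\ge\Lambda^3$. If $\Gamma$ is a multiplicative group of positive rationals of rank $r\ge1$, then
\[
\#\{n\in I:a(n)\in\Gamma\}\le10^6\,rY\lambda^2/\Lambda^2.
\]
\end{repeatone}

\begin{proof}
The integers in $I$ are covered by at most $2Y/L$ blocks of $L$ consecutive integers, each starting in $I$. By Lemma \ref{window}, each block contains fewer than $4rT$ integers $n$ with $a(n)\in\Gamma$. The total is at most $8rYT/L\le10^6\,rY\lambda^2/\Lambda^2$.
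\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Fix $\delta>0$ and put $y=\delta\Lambda^2/\lambda$. If $X$ is large in terms of $\delta$, then every exceptional $n\in[X,2X]$ has $P(a(n))\le y$. Since $\log y\sim2\lambda$, the primes up to $y$ generate a group of rank at most $\delta\Lambda^2/\lambda^2$. So there are at most $10^6\delta X$ exceptions in $[X,2X]$. We sum over dyadic intervals and let $\delta$ tend to $0$.
\end{proof}

\section{Proof of the Theorem on Digits}

Let $x\in[X,2X]$ be an integer, and put
\[
\sigma=f'(x),\qquad F(h)=\exp\bigl(f(x+h)-f(x)\bigr)=e^{\sigma h}F_1(h).
\]
By (A2),
\begin{equation}\label{eq:sigma}
X^{-1}\le\tfrac12X^{\gamma-1}\le\sigma\le X^{-\gamma}.
\end{equation}
Since $x+t\ge X/2$ on the support of $\mu$, formula \eqref{eq:diff} extends $F$ holomorphically to the disc $|h|\le X/4$. There, the inequality $|\log(1+w)-w|\le|w|^2$ for $|w|\le1/2$ gives $|\log F_1(h)|\le2\sigma|h|^2/X$. Therefore
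\begin{equation}\label{eq:F1}
e^{-2}\le|F_1(h)|\le e^2\qquad\text{for }|h|\le R_1:=\sqrt{X/\sigma}.
\end{equation}

Let $K$ and $Z$ be integers with
\begin{equation}\label{eq:KZ}
K\ge\Lambda,\qquad Z\ge3,\qquad KZ\le X^{\gamma/5},
\end{equation}
and define
\[
W=K\log Z,\qquad R_0=K/\sigma,\qquad\xi=X^{-\gamma/4}.
\]
From \eqref{eq:sigma} and \eqref{eq:KZ} we have
\begin{equation}\label{eq:params}
W\ge K\ge\Lambda,\qquad2Z\sigma\le\xi,\qquad1\le R_0\le\xi R_1\le X.
\end{equation}
The next lemma gives a substitute for the $k$th difference of $F$ on an arbitrary set of $2K$ points.

\begin{lemma}\label{difference}
There is a constant $C_0>0$ with the following property. Let $H$ be a set of $2K$ integers in $[0,KZ)$, and let $0\le k\le K$. Then there are integers $e_h$, $h\in H$, such that $\sum_h|e_h|\le e^{C_0W}$ and
\[
e^{-C_0W}\sigma^k\le\Bigl|\sum_{h\in H}e_hF(h)\Bigr|\le e^{C_0W}\sigma^k.
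\]
\end{lemma}

\begin{proof}
For $h\in H$ and $0\le j\le2K$ we have
\[
\binom hj\le Z^j\frac{K^j}{j!}\le Z^{2K}e^K\le e^{3W}.
\]
By Lemma \ref{siegel} there are integers $c'_h$, not all zero, with $|c'_h|\le2Ke^{3W}$ and $\sum_hc'_h\binom hj=0$ for $j<K$. Let $k'$ be the least $j$ for which this sum is nonzero. Then $K\le k'<2K$, because the Vandermonde determinant of $H$ is nonzero. Put
\[
c_h=c'_h\binom h{k'-k},\qquad\mathcal L(\varphi)=\sum_{h\in H}c_h\varphi(h).
\]
Then $\sum_h|c_h|\le e^{8W}$, we have $\mathcal L(h^j)=0$ for $j<k$, and
\[
M:=\mathcal L(h^k)/k!=\mathcal L\left(\tbinom hk\right)
\]
is a nonzero integer. If $\varphi$ is holomorphic on $|h|\le R_0$, then Cauchy's estimates give
\begin{equation}\label{eq:Lbound}
|\mathcal L(\varphi)|\le e^{8W}\sum_{j\ge k}(Z\sigma)^j\max_{|h|\le R_0}|\varphi|\le e^{10W}\sigma^k\max_{|h|\le R_0}|\varphi|.
\end{equation}
The number $\mathcal L(F)$ could be much smaller than this bound. We will show that $\mathcal L(h^jF)$ is large enough for some $j\le2E$, where
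\[
E=\left\lceil\frac{80W}{\gamma\Lambda}\right\rceil.
\]
Note that $\xi^E\le e^{-20W}$ and $E=O(W/\Lambda)$. In particular $E+1\le W$.

First we treat $e^{\sigma h}$ in place of $F$. The function $g(s)=s^{-k}\mathcal L(e^{sh})$ is entire, and $g(0)=M$. By the maximum principle,
\[
|g(s)|\le Z^ke^{8W}e^K\le e^{10W}\qquad\text{for }|s|\le1/Z.
\]
Write $g(\sigma(1-w))=\sum_i\psi_iw^i$. By \eqref{eq:params}, this function is bounded by $e^{10W}$ for $|w|\le1/\xi$, so $|\psi_i|\le e^{10W}\xi^i$. Its value at $w=1$ is $M$. Hence
\[
\Bigl|\sum_{i\le E}\psi_i\Bigr|\ge|M|-e^{10W}\xi^E\ge\frac34.
\]
Now expand
\[
e^{-\sigma hw}(1-w)^{-k}=\sum_{i\ge0}B_i(h)w^i,\qquad B(h)=\sum_{i\le E}B_i(h).
\]
Then $B$ is a polynomial of degree at most $E$. Comparing coefficients of $w^i$ gives $\sigma^k\psi_i=\mathcal L(B_ie^{\sigma h})$, and so
\begin{equation}\label{eq:Blow}
|\mathcal L(Be^{\sigma h})|\ge\tfrac34\sigma^k.
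\end{equation}
Cauchy's estimates on the circle $|w|=1/2$ show that
\[
|B(h)|\le2^{E+1}e^{K/2}2^K\le e^{2W}\qquad\text{for }|h|\le R_0.
\]

Next, let $Q$ be the Taylor polynomial of order $E$ of $1/F_1$ at $0$, and put $A=BQ$. By \eqref{eq:F1} and \eqref{eq:params}, we have $|Q-1/F_1|\le e^2\xi^E$ for $|h|\le R_0$. On this disc, therefore, $|A|\le e^{3W}$ and
\[
|AF-Be^{\sigma h}|=\bigl|Be^{\sigma h}F_1\cdot(Q-1/F_1)\bigr|\le e^{2W+K+4}\xi^E\le e^{-16W}.
\]
With \eqref{eq:Lbound} and \eqref{eq:Blow}, this gives $|\mathcal L(AF)|\ge\sigma^k/2$. The polynomial $A$ has degree at most $2E$, and its coefficients have absolute value at most $e^{3W}$ because $R_0\ge1$. So for some $j\le2E$,
\[
|\mathcal L(h^jF)|\ge\frac{\sigma^k}{2(2E+1)e^{3W}}\ge e^{-4W}\sigma^k.
\]
Take $e_h=c_hh^j$. Then $\sum_h|e_h|\le e^{8W}X^{2E}$, and \eqref{eq:Lbound} gives
\[
|\mathcal L(h^jF)|\le e^{10W+K+2}X^{2E}\sigma^k.
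\]
Since $X^{2E}=e^{O(W)}$, the lemma is proved.
\end{proof}

\begin{lemma}\label{curve}
Put $c_1=\gamma/(2C_0+2)$ and $C_1=3C_0+2$. Suppose that \eqref{eq:KZ} holds, that $Z\le X^{c_1}$, and that $1\le\theta\le X^{\gamma K/2}$. Then fewer than $2K$ integers $h\in[0,KZ)$ satisfy
\[
\|\theta F(h)\|<e^{-C_1W}.
\]
\end{lemma}

\begin{proof}
Suppose that $H$ is a set of $2K$ such integers. Let $k\ge0$ be the least integer with $\theta\sigma^k\le e^{-(C_0+1)W}$. We have $k\ge1$ because $\theta\ge1$, and $k\le K$ because
\[
\theta\sigma^K\le X^{-\gamma K/2}\le e^{-(C_0+1)W}.
\]
Since $\sigma\ge1/X\ge e^{-W}$, the minimality of $k$ gives $\theta\sigma^k\ge e^{-(C_0+2)W}$. With the integers $e_h$ of Lemma \ref{difference}, the sum $\Sigma=\sum_he_h\theta F(h)$ satisfies
\[
e^{-(2C_0+2)W}\le|\Sigma|\le e^{-W}<\tfrac12.
\]
But then
\[
|\Sigma|=\|\Sigma\|\le\sum_h|e_h|\,\|\theta F(h)\|<e^{(C_0-C_1)W}=e^{-(2C_0+2)W},
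\]
which is a contradiction.
\end{proof}

We number the digits of an integer from the left, so that the leading digit is in position $1$. Put
\[
C_2=\frac{12C_1}\gamma+1,\qquad c_2=\min\left(c_1,\frac\gamma{10},\frac1{2C_2}\right).
\]

\begin{lemma}\label{run}
Let $Z$ and $m$ be integers with $3\le Z\le X^{c_2}$ and $\Lambda^2\le m\le X^{\gamma/10}$, and let
\[
d(m)=\left\lceil\frac{C_2\,m\log Z}\Lambda\right\rceil.
\]
There are at most $8X/Z$ integers $n\in[X,2X]$ for which the base $b$ digits of $a(n)$ in positions $m+1,\dots,m+d(m)$ are all equal.
\end{lemma}

\begin{proof}
Write $d=d(m)$. We have
\begin{equation}\label{eq:d}
d\le\frac{2C_2\,m\log Z}\Lambda\le m,
\end{equation}
so $a(n)$ has more than $m+d$ digits, by \eqref{eq:size}. Let
\[
K=\left\lceil\frac{6m\log b}{\gamma\Lambda}\right\rceil.
\]
Then $\Lambda\le K\le12m\log b/(\gamma\Lambda)\le m$, so \eqref{eq:KZ} holds. Also $X^{\gamma K/2}\ge b^{3m}$, and the choice of $C_2$ gives
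\begin{equation}\label{eq:dW}
(d-2)\log b\ge\frac{12C_1\,m\log Z\log b}{\gamma\Lambda}\ge C_1W.
\end{equation}

Consider a block of integers $n=x+h$ with $0\le h<KZ$ and $x\in[X,2X]$. On this block,
\[
|\log a(n)-f(x)|\le KZ\sigma+\exp(-X^\gamma)=o(1).
\]
So the number of digits of $a(n)$ takes at most two values. Let $N$ be one of them, and put
\[
\theta=(b-1)b^{m-N}e^{f(x)}.
\]
Then $b^{m-1}/2\le\theta\le2b^{m+1}$, and hence $1\le\theta\le X^{\gamma K/2}$.

Suppose that $a(n)$ has $N$ digits, and that those in positions $m+1,\dots,m+d$ are all equal to $s$. Then
\[
b^{m-N}a(n)\equiv\frac{s(1-b^{-d})}{b-1}+\rho\pmod1,\qquad0\le\rho<b^{-d},
\]
and so $\|(b-1)b^{m-N}a(n)\|\le b^{1-d}$. By (A3),
\[
\bigl|\theta F(h)-(b-1)b^{m-N}a(n)\bigr|\le2b^{m+1}\exp(-X^\gamma)\le b^{-d}.
\]
Together with \eqref{eq:dW}, this gives $\|\theta F(h)\|<b^{2-d}\le e^{-C_1W}$. By Lemma \ref{curve}, there are fewer than $2K$ such $h$ for each $N$. Thus each block contains fewer than $4K$ of the integers we are counting, and the integers in $[X,2X]$ are covered by at most $2X/(KZ)$ blocks.
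\end{proof}

We can now prove the second theorem, again for any admissible sequence.

\begin{repeattwo}
For each $b\ge2$ there is a constant $c>0$ such that, for sufficiently large $X$ and all $Y\ge\Lambda$,
\[
\#\{n\in[X,2X]:V_b(a(n))\le Y\}\le32X\exp(-c\Lambda^2/Y).
\]
\end{repeattwo}

\begin{proof}
Let
\[
c=\min\left(c_2,\frac\gamma{80C_2}\right),\qquad Z=\bigl\lfloor\exp(c\Lambda^2/Y)\bigr\rfloor.
\]
The bound is trivial if $Z<3$, so we may assume that $3\le Z\le X^{c_2}$. Define
\[
m_0=\lceil\Lambda^2\rceil,\qquad m_{i+1}=m_i+d(m_i),
\]
and let $J$ be the first index with $m_J>X^{\gamma/10}$. By \eqref{eq:d}, we have $\log(m_{i+1}/m_i)\le2C_2\log Z/\Lambda$ for $i<J$. Since $\log(m_J/m_0)\ge\gamma\Lambda/20$, it follows that
\[
J\ge\frac{\gamma\Lambda^2}{40C_2\log Z}\ge2Y.
\]

The ranges of positions $(m_i,m_{i+1}]$, $0\le i<J$, are disjoint. If $V_b(a(n))\le Y$, then the digits of $a(n)$ are constant on at least $J-Y\ge J/2$ of these ranges. By Lemma \ref{run}, the digits are constant on any given range for at most $8X/Z$ values of $n$. Counting the pairs $(n,i)$ in two ways, we find that the number of such $n$ is at most
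\[
\frac{16X}Z\le32X\exp(-c\Lambda^2/Y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
Fix $\delta>0$. If $X$ is large in terms of $\delta$, then every exceptional $n\in[X,2X]$ has $V_b(a(n))\le\delta\Lambda^2$. By the theorem there are at most $32e^{-c/\delta}X$ such $n$. We sum over dyadic intervals and let $\delta$ tend to $0$.
\end{proof}

\end{document}
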